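\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of Wilson's inequality]{A short proof of Wilson's
inequality for strong arithmetic means of Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42A20, 42A24, 42B08}
\keywords{Strong summability, partial sums, maximal function, multiple
Fourier series}

\begin{abstract}
Wilson proved that, off a set of measure at most $1/\lambda$, the arithmetic
means of $|S_nf|^2$ have integral $O(\lambda\|f\|_1^2)$, uniformly in the
number of terms. We prove this in about a page from Bessel's inequality and
the Hardy--Littlewood maximal inequality. We also show that the extension to
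$L^1(\T^d)$ stated in the same paper is false for $d\ge2$, as are its
consequences for convergence and density. We prove that extension with
$L\log^{d-1}L$ in place of $L^1$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\T=\R/\mathbb{Z}$ and $e(t)=e^{2\pi it}$. The Fourier partial sums of
$f\in L^1(\T)$ are
\[
S_nf(x)=\sum_{|k|\le n}\widehat f(k)\,e(kx).
\]
They can diverge almost everywhere \cite{Kol}. Nevertheless, they are close to
$f(x)$ for most $n$, as Marcinkiewicz \cite{Mar} (for $r=2$) and Zygmund
\cite[Ch.~XIII]{Zyg} showed.

\begin{theorem}\label{MZ}
If $f\in L^1(\T)$ and $r>0$, then $\frac1N\sum_{n=1}^N|S_nf-f|^r\to0$ almost
everywhere.
\end{theorem}

Wilson \cite{Wil} approached this result by real-variable methods and
recovered it for $r\le2$ along a subsequence. His main theorem
\cite[Theorem~10]{Wil} is the following inequality, with an unspecified
absolute constant. (All references to \cite{Wil} are to the arXiv version.)

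\begin{theorem}\label{main}
Given $f\in L^1(\T)$ and $\lambda>0$, one can find $E\subset\T$ with
$|E|\le1/\lambda$ and
\[
\sup_{N\ge1}\frac1N\sum_{n=1}^N\int_{\T\setminus E}|S_nf(x)|^2\,dx
\le125\,\lambda\|f\|_1^2 .
\]
\end{theorem}

Our purpose is to give a simpler proof. Wilson's proof splits $f$ into four
pieces, using a Calder\'on--Zygmund decomposition and de la Vall\'ee Poussin
means, and needs a covering lemma for chains of dilated dyadic intervals.

A shorter route can be assembled from older work. Gabisoniya \cite{Gab}
bounded the strong means pointwise by a positive operator, and Rodin
\cite{Rod} proved that the corresponding maximal operator has weak type
$(1,1)$. Truncation then gives Theorem~\ref{main} with some constant. The work
lies in the maximal estimate. Goginava and Karagulyan \cite{GK} prove a variant
of it by breaking the exceptional set into intervals, dilating them, separating
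good and bad terms, and applying Oskolkov's estimate for a Marcinkiewicz sum.
See also \cite{CCU} for a treatment of strong summability by Whitney
decompositions and the Marcinkiewicz integral.

The proof below needs no Calder\'on--Zygmund or Whitney decomposition, no
Marcinkiewicz integral, and no maximal estimate for the strong means. The set
$E$ is one level set of the Hardy--Littlewood maximal function. The first step
is an integral form of Gabisoniya's inequality, which we prove in a few lines.
The second step replaces all the remaining work by one observation. If an arc
of length $h$ centered at $y$ carries mass $m$, then $h+|x-y|\ge m/\alpha$ at
every point $x$ where the maximal function is at most $\alpha$. So the integral
of $m(h+|x-y|)^{-2}$ over these points is at most $2\alpha$, whatever $m$ and
$h$ are.

\medskip
On $\T^d$, let $S_nf$, $n=(n_1,\dots,n_d)$, be the partial sum over the
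frequencies with $|k_j|\le n_j$ for all $j$, and let $Q_N=\{1,\dots,N\}^d$.
Three statements are made in \cite{Wil} for every $f\in L^1(\T^d)$:
\begin{itemize}
\item Theorem~\ref{main} holds for the averages over $Q_N$, with a constant
$C_d$ (Proposition~13 there).
\item For $0<r\le2$, the means $N^{-d}\sum_{n\in Q_N}|S_nf-f|^r$ tend to zero
almost everywhere along a subsequence (Theorem~4 there).
\item For almost every $x$, $S_nf(x)\to f(x)$ along a set of indices of upper
density one (Corollary~5 there).
\end{itemize}
We do not reprove these for $d\ge2$, because all three are false. The first
fails for a product of de la Vall\'ee Poussin kernels. The other two are
excluded by the following result.

\begin{theorem}\label{counter}
For each $d\ge2$ there is $f\in L^1(\T^d)$ such that, for almost every $x$,
\[
\liminf_{N\to\infty}\frac{\#\{n\in Q_N:|S_nf(x)-f(x)|>1\}}{N^d}\ge\frac1{128}.
\]
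\end{theorem}

Negative results in $L^1$ were known for averages over unrestricted rectangles
of indices (Saks; see \cite{Gog}) and for averages over diagonal indices (a
consequence of Konyagin's work \cite{Kon1,Kon2}; see \cite{GGK}). We have not
found Theorem~\ref{counter} in the literature. The statements of \cite{Wil}
become true in a slightly smaller space.

\begin{theorem}\label{highd}
Given $f\in L\log^{d-1}L(\T^d)$ and $\lambda>0$, one can find $E\subset\T^d$
with $|E|\le1/\lambda$ and
\[
\int_{\T^d\setminus E}\ \sup_{N\ge1}\frac1{N^d}\sum_{n\in Q_N}|S_nf|^2
\le C_d\,\lambda\|f\|_{L\log^{d-1}L}^2 .
\]
Moreover, $N^{-d}\sum_{n\in Q_N}|S_nf-f|^r\to0$ almost everywhere for
$0<r\le2$.
\end{theorem}

The convergence assertion here is due to Gogoladze \cite{Gog}, who proved it
for all $r>0$.

Section~2 contains the pointwise estimate, and the proof of Theorem~\ref{main}
is completed at the start of Section~3. Nothing after that point is needed for
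it. The rest of Section~3 treats the real line, the counterexamples, and
exponents above two. Section~4 derives Theorems~\ref{MZ} and~\ref{highd}.

\section{Local averages and the Dirichlet kernel}

For $t\in\T$, let $|t|$ be the distance from $t$ to $0$. Let $Mf(x)$ be the
supremum of the averages of $|f|$ over arcs containing $x$. The
Hardy--Littlewood inequality states that
\begin{equation}\label{HL}
|\{Mf>\alpha\}|\le2\|f\|_1/\alpha\qquad(\alpha>0).
\end{equation}
(Cover a compact subset of $\{Mf>\alpha\}$ by finitely many open arcs with
average above $\alpha$. In a minimal subcover, no point lies in three arcs.)

Given $N\ge1$, we write throughout
\[
h=\frac1{4N},\qquad B=\frac1h\,\chi_{[-h/2,\,h/2]},\qquad u=B*|f| .
\]
Thus $\int u=\|f\|_1$. The next lemma is our form of Gabisoniya's inequality.
Reading the tail of the Dirichlet integral as a Fourier coefficient is
classical, and is also the first step in \cite{Wil}. Convolving with $B$ before
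using orthogonality is the device of Gallagher's lemma \cite{Gal}.

\begin{lemma}\label{point}
For $f\in L^1(\T)$ and $x\in\T$,
\[
\frac1N\sum_{n=1}^N|S_nf(x)|^2
\le3u(x)^2+3\pi^2\int_\T\frac{h\,u(y)^2}{(h+|x-y|)^2}\,dy .
\]
\end{lemma}

\begin{proof}
Put $g(s)=f(x-s)/(e(s)-1)$ for $|s|>h/2$ and $g(s)=0$ otherwise, and let
$G=B*g$. For $1\le n\le N$, the Dirichlet kernel
\[
D_n(s)=\frac{e((n+1)s)-e(-ns)}{e(s)-1}
\]
satisfies $|D_n|\le2N+1\le1/h$. In $S_nf(x)=\int D_n(s)f(x-s)\,ds$, the range
$|s|\le h/2$ therefore contributes at most $u(x)$ in modulus, and the rest
equals $\widehat g(-n-1)-\widehat g(n)$. Since
$\widehat B(k)=\sin(\pi kh)/(\pi kh)\ge2/\pi$ for $1\le|k|\le2N$, we get
\begin{equation}\label{coef}
|S_nf(x)|\le u(x)+\tfrac\pi2|\widehat G(n)|+\tfrac\pi2|\widehat G(-n-1)| .
\end{equation}
If $|s|>h/2$ and $|s-t|\le h/2$, then
$h+|t|\le|s|+\frac32h\le4|s|\le|e(s)-1|$. Hence
\begin{equation}\label{size}
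|G(t)|\le\frac{u(x-t)}{h+|t|}.
\end{equation}
Square \eqref{coef} and average over $n$. By Bessel's inequality and $1/N=4h$,
the result is at most $3u(x)^2+3\pi^2h\|G\|_2^2$. Now insert \eqref{size}.
\end{proof}

\section{Fourier Series}

\begin{proof}[Proof of Theorem \ref{main}]
Assume $f\ne0$. Let $\alpha=2\lambda\|f\|_1$ and $E=\{Mf>\alpha\}$. This set is
independent of $N$, and $|E|\le1/\lambda$ by \eqref{HL}.

Let $x\notin E$ and $y\in\T$. Some arc of length $h+|x-y|$ contains both $x$
and $[y-h/2,y+h/2]$, so
\begin{equation}\label{key}
h\,u(y)\le\alpha\,(h+|x-y|).
\end{equation}
Taking $y=x$ shows that $u\le\alpha$ off $E$. For fixed $y$ with $u(y)>0$, we
read \eqref{key} instead as a lower bound for $\rho=h+|x-y|$:
\[
\int_{\T\setminus E}\frac{h\,u(y)}{(h+|x-y|)^2}\,dx
\le2\int_{hu(y)/\alpha}^\infty\frac{h\,u(y)}{\rho^2}\,d\rho=2\alpha .
\]
Integrating Lemma~\ref{point} over $\T\setminus E$ and using Tonelli's theorem,
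we obtain
\[
\frac1N\sum_{n=1}^N\int_{\T\setminus E}|S_nf|^2
\le(3+6\pi^2)\,\alpha\int_\T u
=(6+12\pi^2)\,\lambda\|f\|_1^2\le125\,\lambda\|f\|_1^2 .\qedhere
\]
\end{proof}

The same proof gives the version on the line \cite[Proposition~12]{Wil}. For
$f\in L^1(\R)$ and $S_tf(x)=\int_{-t}^t\widehat f(\xi)e(\xi x)\,d\xi$, the set
$E$ defined as above satisfies
\[
\sup_{T>0}\frac1T\int_0^T\int_{\R\setminus E}|S_tf(x)|^2\,dx\,dt
\le125\,\lambda\|f\|_1^2 .
\]
Indeed, take $h=1/(4T)$ and replace $e(s)-1$ by $2\pi is$ in the definition of
$g$. The kernel is now $(e(ts)-e(-ts))/(2\pi is)$, so \eqref{coef} holds for
$0<t\le T$ with the frequencies $t$ and $-t$. Plancherel's theorem replaces
Bessel's inequality, and the rest is unchanged.

\subsection{Higher-Dimensional Results}

In any dimension, write
\[
A_{N,p}f=\Big(\frac1{N^d}\sum_{n\in Q_N}|S_nf|^p\Big)^{1/p}.
\]
It suffices to give the counterexamples for $d=2$, since a function of $x_1$
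and $x_2$ can be regarded as a function on $\T^d$. Let $V_N$ be the de la
Vall\'ee Poussin kernel. It is real, $\|V_N\|_1\le3$, and $\widehat{V_N}$
equals $1$ on $[-N,N]$ and vanishes outside $[-2N,2N]$.

We first show that Theorem~\ref{main} fails on $\T^2$ with any constant $C$.
Take $f(x)=V_N(x_1)V_N(x_2)$ with $N>16$. Then $\|f\|_1\le9$, and
$S_nf(x)=D_{n_1}(x_1)D_{n_2}(x_2)$ for $n\in Q_N$. Summing a geometric series
gives
\[
\frac1N\sum_{n=1}^ND_n(t)^2
\ge\frac1{\sin^2\pi t}\Big(\frac12-\frac1{2N\sin2\pi t}\Big)
\ge\frac1{4\pi^2t^2}\qquad\Big(\frac1N\le t\le\frac14\Big).
\]
So $A_{N,2}f\ge N/(4\pi^2)$ on $\{x\in[1/N,1/4]^2:x_1x_2\le1/N\}$, a set of
measure $m\ge\frac3{4N}\log\frac N{16}$. If $\lambda=2/m$, at least half of
this set lies outside $E$. The inequality would then give
$\frac m2\,N^2/(16\pi^4)\le162\,C/m$, which is impossible because
$mN\to\infty$.

The proof of \cite[Proposition~13]{Wil} breaks down at a tail estimate. It
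bounds the integral of $N^{-d}\prod_j\min(N^2,|x_j|^{-2})$ outside a centered
cube of side comparable to $\ell$ by $C(N\ell)^{-d}$. For $1/N\ll\ell\ll1$ the
true order is $(N\ell)^{-1}$, because a single large coordinate is enough to
leave the cube.

Theorem~\ref{counter} requires one function that behaves badly for all large
$N$. We build it from point masses. Random translations and rationally
independent positions are familiar tools for such constructions; see Stein
\cite{Ste}.

\begin{lemma}\label{block}
Let $0<\varepsilon<1$. There are a positive measure $\mu$ on $\T^2$ of mass
$\varepsilon$, a set $X\subset\T^2$ with $|X|>1-\varepsilon$, and an integer
$R_0$ such that
\begin{equation}\label{half}
\#\{n\in(R,2R]^2:|S_n\mu(x)-c|>1\}\ge R^2/2
\end{equation}
for all $x\in X$, all $c\in\R$ and all integers $R\ge R_0$.
\end{lemma}

\begin{proof}
Let $Z=\sin(2\pi U)\sin(2\pi U')$, where $U,U'$ are independent and uniform on
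$\T$. The distribution function of $Z$ is uniformly continuous, so there is
$L>0$ such that
\begin{equation}\label{anti}
\mathbb{P}(|bZ-c|\le1)\le1/4\qquad(|b|\ge L,\ c\in\R).
\end{equation}
For a positive integer $K$, let
$H=\{t\in\T^2:|\sin\pi t_1\sin\pi t_2|\le\varepsilon/(KL)\}$. With
$\eta=\varepsilon/(\pi^2KL)$, this set contains
$\{t\in[0,1/2]^2:t_1t_2\le\eta\}$, so $|H|\ge\eta\log\frac1{4\eta}$. Thus
$K|H|\to\infty$, and we may fix $K$ with $(1-|H|)^K<\varepsilon$.

Choose $a_1,\dots,a_K\in\T^2$ independently and uniformly, and represent
$x-a_j$ by $t_j=(t_{j1},t_{j2})\in[0,1)^2$. For each $x$, the following both
hold with probability greater than $1-\varepsilon$:
\begin{enumerate}
\item[(i)] some $t_j$ belongs to $H$;
\item[(ii)] $1$ and the $2K$ numbers $t_{ji}$ are linearly independent over
$\mathbb{Q}$.
\end{enumerate}
By Fubini's theorem we can fix the $a_j$ so that (i) and (ii) hold for all $x$
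in a set $X'$ with $|X'|>1-\varepsilon$. Put
$\mu=\frac\varepsilon K\sum_j\delta_{a_j}$. For $x\in X'$,
\[
S_n\mu(x)=\sum_{j=1}^Kb_j\prod_{i=1}^2\sin\big(2\pi(n_i+\tfrac12)t_{ji}\big),
\qquad b_j=\frac{\varepsilon}{K\sin\pi t_{j1}\sin\pi t_{j2}},
\]
and some $b_j$ is at least $L$ by (i).

Let $n$ be uniform on the integer points of $(R,2R]^2$. As $R\to\infty$, the
point $((n_i+\frac12)t_{ji})_{j,i}$ becomes equidistributed in $\T^{2K}$. This
follows from Weyl's criterion: the mean of a nontrivial character is a product
of two averaged geometric progressions, and by (ii) at least one has ratio
different from $1$. Hence $S_n\mu(x)$ converges in distribution to
$Y=\sum_jb_jZ_j$, where the $Z_j$ are independent copies of $Z$.

Condition on all the $Z_j$ except one with $b_j\ge L$. This shows that $Y$ has
no atoms and, by \eqref{anti}, that $\mathbb{P}(|Y-c|\le1)\le1/4$ for every
$c$. Since the distribution function of $Y$ is continuous, those of
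$S_n\mu(x)$ converge to it uniformly. So \eqref{half} holds for all $c$ once
$R$ exceeds a threshold depending on $x$. For fixed $R$, the set of $x$ where
\eqref{half} holds for all $c$ is open, so the least such threshold is
measurable. It is therefore bounded on some $X\subset X'$ with
$|X|>1-\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
For $k\ge1$, let $\mu_k,X_k,R_k$ be given by Lemma~\ref{block} with
$\varepsilon=2^{-k}$. Choose even integers $N_k\ge R_k$ with
$N_{k+1}\ge4N_k>0$, and put
\[
W_k(x)=V_{N_k}(x_1)V_{N_k}(x_2),\qquad
f=\sum_{k\ge1}\mu_k*(W_{k+1}-W_k).
\]
The series converges in $L^1$ to a real function. Suppose that
$2N_k\le n_1,n_2\le N_{k+1}$. Then $S_nW_j=W_j$ for $j\le k$, while
$S_nW_j(x)=D_{n_1}(x_1)D_{n_2}(x_2)$ for $j>k$. Consequently
\begin{equation}\label{window}
S_nf=S_n\mu_k+P_k,\qquad
P_k=\sum_{j<k}\mu_j*(W_{j+1}-W_j)-\mu_k*W_k,
\end{equation}
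and $P_k$ is independent of $n$.

By the Borel--Cantelli lemma, almost every $x$ lies in $X_k$ for all large $k$.
Fix such an $x$ with $f(x)$ finite. For large $N$, define $k$ by
$4N_k\le N<4N_{k+1}$, and let $R=\lfloor\frac12\min(N,N_{k+1})\rfloor$. Then
\[
R\ge2N_k,\qquad R\ge N/8,\qquad 2R\le\min(N,N_{k+1}).
\]
So every index $n\in(R,2R]^2$ lies in $Q_N$ and satisfies \eqref{window}. By
\eqref{half} with $c=f(x)-P_k(x)$, at least $R^2/2\ge N^2/128$ of these indices
have $|S_nf(x)-f(x)|>1$.
\end{proof}

\subsection{Higher Powers}

We return to $\T$. Adding a Marcinkiewicz integral to the argument lets us
treat every exponent and move the supremum inside the integral. Let
$2\le p<\infty$ and $q=p/(p-1)$, and define
\[
\Gamma_qf(x)=\sup_{N\ge1}\bigg[u(x)+
\Big(\int_\T\frac{h^{q-1}u(y)^q}{(h+|x-y|)^q}\,dy\Big)^{1/q}\bigg].
\]
By \eqref{coef} and the Hausdorff--Young inequality
$\|\widehat G\|_{\ell^p}\le\|G\|_q$, we have
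$A_{N,p}f(x)\le u(x)+\pi(4h)^{1/p}\|G\|_q$. So \eqref{size} gives
\begin{equation}\label{dom}
\sup_{N\ge1}A_{N,p}f\le2\pi\,\Gamma_qf .
\end{equation}
The next proposition is Rodin's estimate \cite{Rod} in this notation.

\begin{proposition}\label{weak}
For $f\in L^1(\T)$ and $t>0$, we have $|\{\Gamma_qf>t\}|\le C_q\|f\|_1/t$.
\end{proposition}

\begin{proof}
It suffices to show, for each $\alpha>0$, that $\Gamma_qf\le C_q\alpha$ off a
set of measure at most $3\|f\|_1/\alpha$. Let $F=\{Mf\le\alpha\}$. By
\eqref{HL} we may assume $F\ne\emptyset$. Put
$\delta(y)=\operatorname{dist}(y,F)$. Then \eqref{key} gives
$hu(y)\le\alpha(h+\delta(y))$.

Fix $x\in F$. We have $u(x)\le\alpha$, and the integral in the definition of
$\Gamma_qf(x)$ is at most
\[
\alpha^{q-1}\int_\T wu=\alpha^{q-1}\int_\T(B*w)|f|,\qquad
w(y)=\frac{(h+\delta(y))^{q-1}}{(h+|x-y|)^q}.
\]
Moving $y$ by at most $h/2$ changes each of $h+\delta(y)$ and $h+|x-y|$ by a
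factor of at most $2$. Since $1<q\le2$, it follows that $B*w\le8w$ and
\[
\int_\T w|f|\le\int_\T\frac{h^{q-1}|f(y)|}{(h+|x-y|)^q}\,dy+J(x),\qquad
J(x)=\int_\T\frac{\delta(y)^{q-1}|f(y)|}{|x-y|^q}\,dy .
\]
The first kernel on the right decreases with $|x-y|$ and has integral at most
$2/(q-1)$. Its contribution is therefore at most
$2Mf(x)/(q-1)\le2\alpha/(q-1)$.

The function $J$ is independent of $N$. Since $|x-y|\ge\delta(y)$ for $x\in F$,
integrating first in $x$ gives $\int_FJ\le2\|f\|_1/(q-1)$. Thus
$J\le2\alpha/(q-1)$ on $F$, apart from a set of measure at most
$\|f\|_1/\alpha$. Together with \eqref{HL}, this proves the claim.
\end{proof}

Weak type bounds can be truncated. If $\Phi\ge0$ and $|\{\Phi>t\}|\le a/t$ for
all $t>0$, then $E=\{\Phi>a\lambda\}$ satisfies
\begin{equation}\label{trunc}
|E|\le\frac1\lambda,\qquad
\int_{E^c}\Phi^p\le\int_0^{a\lambda}pt^{p-1}\,\frac at\,dt
=\frac p{p-1}\,\lambda^{p-1}a^p .
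\end{equation}
Taking $\Phi=\sup_NA_{N,p}f$ yields \cite[Proposition~14]{Wil} without its loss
of $\log^{p-2}N$.

\begin{corollary}
Given $f\in L^1(\T)$, $2\le p<\infty$ and $\lambda>0$, one can find
$E\subset\T$ with $|E|\le1/\lambda$ and
\[
\int_{\T\setminus E}\ \sup_{N\ge1}\frac1N\sum_{n=1}^N|S_nf|^p
\le C_p\,\lambda^{p-1}\|f\|_1^p .
\]
\end{corollary}

\section{Conclusion}

It remains to deduce convergence. Let
$\Delta_{N,p}f=(N^{-d}\sum_{n\in Q_N}|S_nf-f|^p)^{1/p}$. For $p\ge2$ and any
trigonometric polynomial $P$,
\begin{equation}\label{approx}
\Delta_{N,p}f\le A_{N,p}(f-P)+|f-P|+\Delta_{N,p}P .
\end{equation}
The last term tends to zero uniformly, because the $S_nP$ are uniformly bounded
and equal $P$ for all but $O(N^{d-1})$ indices in $Q_N$.

For $d=1$, Theorem~\ref{main} with $\lambda=t/\|f\|_1$ and Chebyshev's
inequality give $|\{A_{N,2}f>t\}|\le126\|f\|_1/t$. Applying this to $f-P$ in
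\eqref{approx} shows that $\Delta_{N,2}f\to0$ in measure, and hence almost
everywhere along a subsequence. This is the convergence statement obtained on
$\T$ in \cite{Wil}. Proposition~\ref{weak} gives the whole sequence and all
exponents.

\begin{proof}[Proof of Theorem \ref{MZ}]
By H\"older's inequality we may assume $r=p\ge2$. By \eqref{approx},
\eqref{dom} and Proposition~\ref{weak},
\[
\Big|\Big\{\limsup_{N\to\infty}\Delta_{N,p}f>t\Big\}\Big|
\le\frac{C_p\|f-P\|_1}t\qquad(t>0).
\]
The right side can be made arbitrarily small by the choice of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{highd}]
We iterate in the variables, as in \cite{JMZ,GK}. Let
$\phi_k(t)=t\log^k(3+t)$, and give $L\log^kL$ the norm
$\inf\{a>0:\int\phi_k(|f|/a)\le1\}$. Let $\Gamma^{(j)}$ be $\Gamma_2$ acting in
the variable $x_j$. This operator is sublinear and monotone in $|f|$, and its
norm on $L^\infty$ is at most $1+\sqrt2<3$.

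For $p=2$, the proof of \eqref{dom} applies unchanged to functions with values
in $\mathbb{C}^m$, with $|\cdot|$ the Euclidean norm. Apply it in $x_1$ to the
vector of partial sums in the remaining variables, then in $x_2$, and so on.
This gives
\begin{equation}\label{iter}
\sup_{N\ge1}A_{N,2}f\le(2\pi)^d\,\Gamma^{(1)}\cdots\Gamma^{(d)}f
\quad\text{almost everywhere.}
\end{equation}
Split $f$ at height $t/6$. Proposition~\ref{weak} and Fubini's theorem give
\[
|\{\Gamma^{(j)}f>t\}|\le\frac Ct\int_{\{|f|>t/6\}}|f| .
\]
For $k\ge1$, multiply by $\phi_{k-1}'(t)\le k\log^{k-1}(3+t)$ and integrate
over $t>6$. We find that
$\int\phi_{k-1}(\Gamma^{(j)}f)\le C_k+C_k\int\phi_k(|f|)$. By homogeneity,
$\Gamma^{(j)}$ is bounded from $L\log^kL$ to $L\log^{k-1}L$. Using this for the
$d-1$ inner operators in \eqref{iter}, and Proposition~\ref{weak} for the outer
one, we obtain
\[
\Big|\Big\{\sup_{N\ge1}A_{N,2}f>t\Big\}\Big|
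\le\frac{C_d}t\,\|f\|_{L\log^{d-1}L}.
\]
The stated inequality now follows from \eqref{trunc}. Convergence follows from
\eqref{approx} as in the preceding proof, since trigonometric polynomials are
dense in $L\log^{d-1}L$.
\end{proof}

\end{document}
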